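\documentclass{amsart}

\title[Cancellation along a chain of spheres]{Cancellation for 4-manifolds\\ along a chain of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\asr}{asr}
\DeclareMathOperator{\maxspec}{maxspec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\x}{\times}
\newcommand{\homeo}{\approx}
\newcommand{\vphi}{\varphi}

\begin{document}

\begin{abstract}
Let two compact connected topological 4-manifolds become homeomorphic after connected sum with $r$ copies of $S^2 \x S^2$.
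How small can $r$ be taken?

Khan bounded $r$ when the group ring of the fundamental group $\pi$ is a finite module over a noetherian central subring of finite dimension.
In particular, $r=n+2$ suffices if $\pi$ is virtually abelian of rank $n$.
We give a short proof of his theorem.
It joins two surgery spheres by a chain of spheres in which neighbours have intersection number one.
No unitary group appears, and no isometry has to be realized by a homeomorphism.

The last section extends the bound $n+2$ to virtually polycyclic groups of Hirsch length $n$, which answers a question of Khan.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be compact connected topological 4-manifolds, possibly nonorientable and possibly with boundary.
For $r \geqslant 0$ write
\[
X_r := X \# r(S^2 \x S^2),
\]
and call $X$ and $Y$ \textbf{stably homeomorphic} if there is a homeomorphism $X_r \homeo Y_r$ for some $r$.
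The cancellation problem asks for a bound on $r$ in terms of the fundamental group $\pi$.
Hambleton--Kreck \cite[Theorem B]{HK} obtained $r=1$ for closed oriented manifolds with $\pi$ finite.
Khan \cite{Khan} obtained $r=n+2$ for $\pi$ virtually abelian of rank $n$.
By modified surgery, Crowley--Sixt \cite[Theorem 1.1]{CrS} obtained $r=n+3$ for $\pi$ virtually polycyclic of Hirsch length $n$.

Our aim is a simpler proof of Khan's theorem.
His proof, modelled on \cite{HK}, carries one hyperbolic plane of the intersection form to another by the transitivity theorem of Bass \cite[IV:3.4, 3.5]{BassU}.
The isometry is then factored into special transvections.
For each factor the manifold is re-split using Freedman's disc theorem, and the factor is stably realized by a homeomorphism using Cappell--Shaneson \cite[1.5]{CaS}.
The composite homeomorphism serves to glue up an $s$-cobordism.

We keep only a small version of the last step.
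If two embedded spheres, each with trivial normal bundle and null-homotopic meridian, have intersection number $1$, then the two surgeries give $s$-cobordant manifolds.
So it is enough to join two isotropic vectors by a chain in which neighbours have product $1$.
Such a chain comes from row reduction, and tubing turns it into a chain of spheres.
All the stable range algebra is proved below.
Apart from standard facts about immersed surfaces and noetherian rings, the proof quotes only the $s$-cobordism theorem.

Several of the ideas are borrowed.
Galatius--Randal-Williams \cite{GRW} deduce cancellation from the connectivity of a complex of hyperbolic planes, and Friedrich \cite{Friedrich} treats such complexes over group rings; their manifolds have dimension at least six.
The tubing is Norman's trick \cite{Norman}.
Absolute stable rank is due to Stein \cite{Stein} and, for noncommutative rings, to Magurn--van der Kallen--Vaserstein \cite{MKV}.
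Our row reduction adapts the one used by these authors for orthogonal groups; see also Bak--Tang \cite{BT}.
The estimate in Lemma~\ref{Lem_asr} is known \cite[Theorem 3.1]{MKV}, and we include a short proof.

\section{On the cancellation of $S^2 \x S^2$ summands}\label{Sec_Cancel}

This section proves Khan's theorem (\ref{Thm_main}) and its consequence for virtually abelian groups (\ref{Cor_abelian}).
Manifolds are compact, connected and topological, and embeddings are locally flat.
We use transversality, normal bundles and generic immersions as in \cite{FQ, PRT}.
\emph{Good} groups are those of \cite{FQ}; they include all virtually polycyclic groups.

\subsection{Statement of results}

The dimension of a space is the supremum of the lengths of its chains of irreducible closed subsets.

\begin{thm}[{\cite[Theorem 2.1]{Khan}}]\label{Thm_main}
Let $X = X_{-1} \# (S^2 \x S^2)$ be a 4-manifold with good fundamental group $\pi$.
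Assume that $\Z[\pi]$ is finitely generated as a module over a noetherian central subring $R_0$, and that
\[
d := \dim(\maxspec R_0) < \infty.
\]
Then $X_d \homeo Y_d$ for every $Y$ that is stably homeomorphic to $X$.
\end{thm}

In \cite{Khan}, the ring $R_0$ is required to be the norm subring of an involution-invariant central subring.
That is a special case of the hypothesis above.

\begin{prop}[{compare \cite[Proposition 2.2]{Khan}}]\label{Prop_abelian}
If $\pi$ contains $\Z^n$ with finite index, then $\Z[\pi]$ has a subring $R_0$ as in Theorem~\ref{Thm_main}, with $d \leqslant n+1$.
\end{prop}

Applying the theorem to $X_1$ and $Y_1$ gives the following.

\begin{cor}[{\cite[Corollary 2.4]{Khan}}]\label{Cor_abelian}
Stably homeomorphic 4-manifolds $X$ and $Y$, whose fundamental group contains $\Z^n$ with finite index, satisfy $X_{n+2} \homeo Y_{n+2}$. \qed
\end{cor}

\subsection{Definitions and lemmas}

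Let $M$ be a 4-manifold with fundamental group $\pi$ and orientation character $\omega$.
Give $A := \Z[\pi]$ the involution $\ol{g} = \omega(g) g^{-1}$.
The left $A$-module
\[
K := \Ker\bigl(w_2 \colon \pi_2(M) \to \Z/2\bigr)
\]
consists of the classes of generically immersed spheres with trivial normal bundle.
Their intersection and self-intersection numbers define a bi-additive map $\lambda \colon K \x K \to A$ and a function $\mu \colon K \to A/\{a - \ol{a} \mid a \in A\}$.
These satisfy
\begin{gather*}
\lambda(ax,by) = a\,\lambda(x,y)\,\ol{b}, \qquad
\lambda(y,x) = \ol{\lambda(x,y)}, \qquad
\lambda(x,x) = \mu(x) + \ol{\mu(x)},\\
\mu(ax) = a\,\mu(x)\,\ol{a}, \qquad
\mu(x+y) = \mu(x) + \mu(y) + [\lambda(x,y)];
\end{gather*}
see \cite[Theorem 5.2]{Wall}, \cite[\S 1.7]{FQ} and \cite[\S 1]{PRT}.

\begin{defn}
A vector $x \in K$ is \textbf{isotropic} if $\mu(x)=0$.
Two isotropic vectors $x,y$ are \textbf{adjacent} if $\lambda(x,y)=1$.
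Write $x \sim y$ if there is a \textbf{chain} $x = x_0, x_1, \ldots, x_k = y$ of isotropic vectors, with $k \geqslant 1$, in which consecutive terms are adjacent.
\end{defn}

The relation $\sim$ is symmetric and transitive.
Adjacent vectors arise from the addition formula for $\mu$:
\begin{equation}\label{eqn:correct}
\mu(e)=0,\quad \lambda(g,e)=1,\quad \mu(g)=[c]
\qquad\Longrightarrow\qquad
\mu(g-ce)=0.
\end{equation}

\begin{defn}
A \textbf{surgery sphere} is a based embedded 2-sphere $S$ in the interior of $M$, with a tubular neighbourhood $S \x D^2$, whose meridian $\pt \x \partial D^2$ is null-homotopic in the exterior $E := M \setminus (S \x \operatorname{int} D^2)$.
The result of surgery on $S$ is $M_S := E \cup (D^3 \x S^1)$.
\end{defn}

The class of a surgery sphere is isotropic.
By van Kampen's theorem, the inclusions of $E$ in $M$ and in $M_S$ induce isomorphisms of fundamental groups.

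For good $\pi$, the next lemma also follows from the sphere embedding theorem \cite[Theorem B]{PRT}.
Norman's trick is enough, however.

\begin{lem}\label{Lem_tube}
If $x$ is represented by a surgery sphere $S$, then every $y$ adjacent to $x$ is represented by a surgery sphere.
\end{lem}

\begin{proof}
Cap off a fibre $\pt \x D^2$ by a null-homotopy in $E$, to get a class $y'$ with $\lambda(y',x)=1$.
Since $\pi_1(E) = \pi$, the Hurewicz and Thom isomorphisms give an exact sequence
\[
\pi_2(E) \longrightarrow \pi_2(M) \xrightarrow{\ \lambda(\cdot,x)\ } H_2(M,E;A) \cong A.
\]
So $y-y'$ comes from $\pi_2(E)$, and we may add it to the null-homotopy.
Thus $y$ is represented by a generically immersed sphere $G$ that meets $S \x D^2$ in one fibre.
Since $y \in K$, adding local kinks makes the normal bundle of $G$ trivial.

Ordering the two sheets at a double point of $G$ gives it an intersection number $\gamma \in \pm\pi$; the other order gives $\ol{\gamma}$.
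Since $\mu(y)=0$, we can choose the orders so that these numbers $\gamma_j$ sum to zero in $A$.
For the $j$-th double point, take its own parallel copy $S \x \{z_j\}$ of $S$, with $z_j \neq 0$.
Join the double point to this copy by an arc in $G$ that leaves along the second sheet.
Choose the arcs to be embedded, disjoint, and away from $S$ and the other double points.
Now tube each first sheet to its copy of $S$, using the normal circle bundle of $G$ over the arc.

The result is an embedded sphere $T$ that meets $S$ transversely in one point.
When based and oriented through its tube, the $j$-th copy of $S$ meets $G$ with intersection number $-\gamma_j$, so its class is $-\gamma_j x$.
Hence $T$ represents $y - \sum_j \gamma_j x = y$.
Its normal Euler number is $\lambda(y,y)=0$, and its meridian bounds the punctured sphere $S$.
\end{proof}

The following is the gluing construction of \cite{HK} and \cite{Khan}, reduced to one pair of handles.
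It uses the $s$-cobordism theorem \cite[Theorem 7.1A]{FQ}: a compact 5-dimensional topological $s$-cobordism relative to the boundary, with good fundamental group, is a product.

\begin{lem}\label{Lem_scob}
Assume that $\pi$ is good.
If surgery spheres $S$ and $T$ represent adjacent vectors, then $M_S \homeo M_T$.
\end{lem}

\begin{proof}
Attach 3-handles to $M \x [0,1]$ along $S \x 0$ and $T \x 1$.
This gives a cobordism $W$ from $M_S$ to $M_T$ relative to $\partial M$, with $\pi_1(W) = \pi$.
Both ends include by $\pi_1$-isomorphisms, because the exteriors of $S$ and $T$ do.
Seen from $M_S$, the cobordism has one 2-handle, with belt sphere $S$, and one 3-handle, with attaching sphere $T$.
So the chain complex $C_*(W,M_S;A)$ is the map $A \to A$ given by $\lambda(T,S)=1$.
Hence $M_S \to W$ is a simple homotopy equivalence, and by symmetry so is $M_T \to W$.
Thus $W$ is an $s$-cobordism, and therefore a product.
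\end{proof}

Two more notions are needed to produce chains.

\begin{defn}
A \textbf{frame} is a sequence $(e_0,\ldots,e_m)$ of isotropic vectors, with all $\lambda(e_i,e_j)=0$, that admits \textbf{duals}: vectors $g_0,\ldots,g_m \in K$ with $\lambda(g_i,e_j)=\delta_{ij}$.
Nothing is required of $\mu(g_i)$ or $\lambda(g_i,g_j)$.
\end{defn}

\begin{defn}[{\cite{Stein, MKV}}]
Let $m \geqslant 1$.
A ring $A$ has \textbf{absolute stable rank} $\asr(A) \leqslant m$ if, for all $a_0,\ldots,a_m \in A$, there are $t_1,\ldots,t_m \in A$ such that every maximal left ideal containing
\[
a_1 + t_1 a_0,\ \ldots,\ a_m + t_m a_0
\]
also contains $a_0$.
\end{defn}

\subsection{Proof of the main theorem}

We use two algebraic lemmas, which are proved in the next subsection.

\begin{lem}\label{Lem_chain}
Assume that $\asr(A) \leqslant m$.
Let $(e_0,\ldots,e_m)$ be a frame in $K$, and let $p$ be an isotropic vector such that $\lambda(\cdot,p) \colon K \to A$ is onto.
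Then $e_0 \sim p$.
\end{lem}

\begin{lem}\label{Lem_asr}
Let a ring $A$ be finitely generated as a module over a noetherian central subring $R$, with $\dim(\maxspec R) = d < \infty$.
Then $\asr(A) \leqslant d+1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Put $m := d+1$, so that $\asr(\Z[\pi]) \leqslant m$ by Lemma~\ref{Lem_asr}.
It suffices to show that $X_r \homeo Y_r$ implies $X_{r-1} \homeo Y_{r-1}$ whenever $r \geqslant m$.

Identify $X_r$ and $Y_r$ with one manifold $M$.
Let $S$ and $T$ be the spheres $S^2 \x \pt$ in the last summands of $X_r$ and of $Y_r$.
They are surgery spheres, with
\[
M_S \homeo X_{r-1} \qquad\text{and}\qquad M_T \homeo Y_{r-1}.
\]
Since $M = X_{-1} \# (r+1)(S^2 \x S^2)$, the spheres $S^2 \x \pt$ in $m+1$ of these summands form a frame with $e_0 = [S]$.
Its duals are the spheres $\pt \x S^2$.
Likewise $p := [T]$ has a dual in $K$.
So Lemma~\ref{Lem_chain} provides a chain $e_0 = x_0, \ldots, x_k = p$.

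Put $S_0 := S$ and $S_k := T$.
By Lemma~\ref{Lem_tube}, applied repeatedly, the vectors $x_1,\ldots,x_{k-1}$ are represented by surgery spheres $S_1,\ldots,S_{k-1}$.
Then Lemma~\ref{Lem_scob} gives
\[
X_{r-1} \homeo M_{S_0} \homeo M_{S_1} \homeo \cdots \homeo M_{S_k} \homeo Y_{r-1}. \qedhere
\]
\end{proof}

\subsection{Remaining lemmas and proofs}

An \textbf{elementary move} on a sequence in a left $A$-module adds a left multiple of one term to another term.

\begin{lem}\label{Lem_row}
Assume that $\asr(A) \leqslant m$.
Let $I$ be a left ideal with $I + Aa_0 + \cdots + Aa_m = A$.
Then elementary moves make $(a_0,\ldots,a_m)$ congruent to $(1,0,\ldots,0)$ modulo $I$.
\end{lem}

\begin{proof}
For $i \geqslant 1$, replace $a_i$ by $a_i + t_i a_0$ as in the definition of $\asr$.
Now no maximal left ideal contains $I + Aa_1 + \cdots + Aa_m$, so this left ideal is $A$.
Add multiples of $a_1,\ldots,a_m$ to $a_0$ to achieve $a_0 \equiv 1$.
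Finally, for $i \geqslant 1$, replace $a_i$ by $a_i - a_i a_0 \in I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_chain}]
The members of a frame are all adjacent to one vector, namely $g_0 + \cdots + g_m - ce_0$ with $c$ chosen by \eqref{eqn:correct}.
So if two frames share a member, then all their members are related by $\sim$.
Hence it suffices to change the given frame, one member at a time and through frames, until some member is adjacent to $p$.

An elementary move $e_i \mapsto e_i + te_j$ is such a change.
The duals follow it by the move $g_j \mapsto g_j - \ol{t} g_i$.
In particular, any elementary move on the duals can be achieved in this way.
Write $\vphi := \lambda(\cdot,p)$, an $A$-linear surjection $K \to A$.

First, we arrange that
\begin{equation}\label{eqn:duals}
\bigl(\vphi(g_0), \vphi(g_1), \ldots, \vphi(g_m)\bigr) = (1,0,\ldots,0).
\end{equation}
The submodule $P := \{v \in K \mid \lambda(v,e_j)=0 \text{ for all } j\}$ is unchanged by elementary moves.
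We have $K = P + \sum_i Ag_i$, since $v - \sum_i \lambda(v,e_i) g_i \in P$ for every $v$.
So Lemma~\ref{Lem_row} achieves \eqref{eqn:duals} modulo the left ideal $\vphi(P)$.
Adding vectors of $P$ to the $g_i$, which remain duals, achieves it exactly.

Second, by the definition of $\asr$, make moves $e_i \mapsto e_i + t_i e_0$ for $i \geqslant 1$, after which every maximal left ideal containing $\vphi(e_1),\ldots,\vphi(e_m)$ contains $\vphi(e_0)$.
These moves alter the duals only by adding multiples of $g_1,\ldots,g_m$ to $g_0$.
So \eqref{eqn:duals} still holds.

Third, replace $e_0$ by the isotropic vector $f := g_0 - ce_0$ given by \eqref{eqn:correct}.
Then $(f,e_1,\ldots,e_m)$ is a frame, with duals $e_0$ and $g_i - \lambda(g_i,f)e_0$ for $i \geqslant 1$.
A maximal left ideal containing $\vphi(e_1),\ldots,\vphi(e_m)$ contains $\vphi(e_0)$, so it does not contain
\[
\vphi(f) = 1 - c\,\vphi(e_0).
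\]
Hence the values of $\vphi$ on the new frame generate $A$ as a left ideal.

Last, apply Lemma~\ref{Lem_row} to these values with $I=0$.
The corresponding moves give a frame whose first member $x$ has $\vphi(x)=1$.
That is, $x$ is adjacent to $p$.
\end{proof}

The bound on $\asr$ is a dimension count.
At generic points it rests on the following linear algebra, a variant of Bass's lemma on semilocal rings \cite[\S 6]{BassK}.

\begin{lem}\label{Lem_ss}
Let $B$ be a semisimple ring, $J$ a left ideal, and $a,b \in B$.
There is $\tau \in B$ such that $b \in J + B(a + u\tau b)$ for every central unit $u$.
\end{lem}

\begin{proof}
We may assume $B = \End_D(V)$, with $V$ of finite dimension over a division ring $D$.
Every left ideal of $B$ consists of all maps vanishing on some subspace; let $U$ be this subspace for $J$.
Since
\[
\dim b(U \cap \Ker a) \leqslant \dim(U \cap \Ker a) \leqslant \dim V - \dim aU,
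\]
there is $\tau$ that is injective on $b(U \cap \Ker a)$ and has $\tau V \cap aU = 0$.
The map $u\tau$ has the same kernel and image as $\tau$.
So if $v \in U$ and $(a + u\tau b)v=0$, then $av = 0$ and $\tau bv = 0$, whence $bv=0$.
Thus $b$ vanishes on the subspace that defines $J + B(a+u\tau b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_asr}]
Let $L$ be a maximal left ideal of $A$.
By Nakayama's lemma, $\km(A/L) \neq A/L$ for some maximal ideal $\km$ of $R$.
Then $\km$ annihilates the simple module $A/L$, so $L \cap R = \km$.

Fix $b := a_0$.
For a left ideal $I$, let $\cL(I)$ be the set of maximal left ideals that contain $I$ but not $b$.
Let $Z(I)$ be the closure of $\{L \cap R \mid L \in \cL(I)\}$ in the noetherian space $\maxspec R$.
We claim that, if $Z(I)$ is nonempty and $a \in A$, then there is $t \in A$ such that
\[
I' := I + A(a+tb) \qquad\text{satisfies}\qquad \dim Z(I') < \dim Z(I).
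\]
Here $\dim\varnothing = -1$.
Starting from $I=0$ and taking $a = a_1,\ldots,a_{d+1}$ in turn then makes $Z$ empty, which proves the lemma.

To prove the claim, let $N$ be the intersection of the annihilators in $A$ of the modules $A/L$ with $L \in \cL(I)$.
Each such $L$ contains $N$, so we may replace $A$ and $R$ by $A/N$ and $R/(R \cap N)$.
Now $A$ has no nonzero nilpotent ideal, the maximal ideals of $R$ intersect in zero, and $Z(I) = \maxspec R$.

Let $\Sigma$ be the set of non-zero-divisors of the reduced noetherian ring $R$.
Then $\Sigma^{-1}R$ is a finite product of fields, so $B := \Sigma^{-1}A$ is artinian.
Suppose an ideal of $B$ has square zero.
Its preimage $Q \subseteq A$ is a finitely generated $R$-module, so $sQ^2=0$ for some $s \in \Sigma$.
Then $(sQ)^2=0$, hence $sQ=0$, and the ideal is zero.
Thus $B$ is semisimple.

Apply Lemma~\ref{Lem_ss} to $J = BI$, and take $u \in \Sigma$ to be a denominator of $\tau$.
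This gives $t \in A$ with $b \in \Sigma^{-1}I'$, so $sb \in I'$ for some $s \in \Sigma$.
If $L \in \cL(I')$, then $s$ kills the nonzero vector $b$ of the $R/(L \cap R)$-vector space $A/L$, so $s \in L \cap R$.
Hence $s$ vanishes on $Z(I')$.
But $s$ vanishes on no irreducible component of $\maxspec R$.
Otherwise, a nonzero $s' \in R$ vanishing on the other components would have $ss'$ in every maximal ideal, so that $ss'=0$.
Therefore $Z(I')$ contains no component of $Z(I)$, and the claim follows.
\end{proof}

For virtually abelian groups we use the ring of invariants, as Khan does, but need not pass to its norm subring.

\begin{proof}[Proof of Proposition \ref{Prop_abelian}]
Intersecting conjugates gives a normal subgroup $\Gamma \cong \Z^n$ of finite index in $\pi$.
The finite group $\pi/\Gamma$ acts on $\Z[\Gamma]$ by conjugation, and its ring of invariants $R_0$ is central in $\Z[\pi]$.
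By Noether's finiteness theorem \cite[V, \S 1.9, Theorem 2]{Bourbaki}, $R_0$ is a finitely generated ring and $\Z[\Gamma]$ is a finitely generated $R_0$-module.
So $R_0$ is noetherian, and $\Z[\pi]$ is a finitely generated $R_0$-module.
Integral extensions preserve Krull dimension, so
\[
d \leqslant \dim R_0 = \dim \Z[\Gamma] = n+1. \qedhere
\]
\end{proof}

\section{Manifolds with virtually polycyclic fundamental group}

After \cite[Corollary 2.4]{Khan}, Khan asks whether the bound $n+2$ holds for virtually polycyclic groups of Hirsch length $n$.
In Section~\ref{Sec_Cancel}, the central subring served only to bound the absolute stable rank.
So the answer follows from a theorem of Stafford \cite{Stafford}: a left and right noetherian ring of Krull dimension $k$, in the sense of Gabriel--Rentschler, has absolute stable rank at most $k+1$.
Crowley--Sixt \cite[\S 7]{CrS} use the same theorem for their bound $n+3$.

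\begin{thm}
Let $X$ and $Y$ be stably homeomorphic 4-manifolds with good fundamental group $\pi$.
If $\asr(\Z[\pi]) \leqslant m$, then $X_m \homeo Y_m$.
In particular, $X_{n+2} \homeo Y_{n+2}$ if $\pi$ is virtually polycyclic of Hirsch length $n$.
\end{thm}

\begin{proof}
Let $X_r \homeo Y_r$ with $r \geqslant m+1$.
The summands of $X_r$ supply a frame $(e_0,\ldots,e_m)$, so the proof of Theorem~\ref{Thm_main} gives $X_{r-1} \homeo Y_{r-1}$.
The first assertion follows by descending induction.
If $\pi$ is virtually polycyclic of Hirsch length $n$, then $\pi$ is good and $\Z[\pi]$ is noetherian of Krull dimension $n+1$ \cite[1.5.12, 6.6.1]{MR}.
Hence $\asr(\Z[\pi]) \leqslant n+2$ by Stafford's theorem.
\end{proof}

\end{document}
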